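\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Ore-type Chen--Lih--Wu conjecture\\ for linearly many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kierstead and Kostochka conjectured that, for $k\ge3$, a graph in which the ends of every edge have degree sum at most $2k$ is equitably $k$-colorable unless it contains $K_{k+1}$ or $K_{m,2k-m}$ with $m$ odd. This would imply the Chen--Lih--Wu conjecture. Cheng, Li, Sun and Wang proved it for large $n$-vertex graphs with $k\ge cn$, where $c>0$ is any constant, and showed that equitable $k$-colorability can then be decided in polynomial time. We give a short proof of their theorem that relies only on the matching theorems of Hall and Tutte. The main step removes one nearly complete subgraph while preserving the degree condition exactly, so that induction replaces the analysis of the extremal case. The proof also identifies the graphs with no equitable $k$-coloring and colors all the others in polynomial time.
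\end{abstract}

\section{Introduction}

A \emph{$k$-coloring} of a graph $G$ is a partition of $V(G)$ into $k$ independent sets, called \emph{classes}, some of which may be empty. The greedy algorithm finds one whenever $k$ exceeds the maximum degree $\Delta(G)$. By Brooks' theorem, a connected graph needs $\Delta(G)+1$ colors only if it is complete or an odd cycle.

A coloring is \emph{equitable} if no class has two or more vertices more than another. Hajnal and Szemer\'edi~\cite{HS} showed that $k>\Delta(G)$ also guarantees an equitable $k$-coloring. A fast algorithm is given in~\cite{KKMS}, and DeBiasio~\cite{DeB} recently found a very short proof. Following a conjecture of Meyer~\cite{Meyer}, Chen, Lih and Wu proposed an equitable form of Brooks' theorem.

\begin{conj}[\cite{CLW}]\label{conj:CLW}
For $k\ge 3$, every connected graph $G$ with $\Delta(G)\le k$ is equitably $k$-colorable, except for $K_{k+1}$ and, when $k$ is odd, $K_{k,k}$.
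\end{conj}

Among the known cases are $k\le4$ and $k\ge |V(G)|/4$; see~\cite{CLW,KK12,KK15}. For $k$ linear in $|V(G)|$, Gan, Han and Hu~\cite{GHH} gave a polynomial-time algorithm for equitable $k$-coloring of graphs whose maximum degree exceeds $k$ by at most a constant.

The \emph{Ore-degree} $\theta(G)$ is the maximum of $d(x)+d(y)$ over the edges $xy$ of $G$, and is $0$ if there are none. Kierstead and Kostochka~\cite{KK08} extended the Hajnal--Szemer\'edi theorem to all graphs with $\theta(G)<2k$. The next two conjectures concern the case of equality and the algorithmic form of their result.

\begin{conj}[\cite{KK08}]\label{conj:KK}
For $k\ge3$, every graph $G$ with $\theta(G)\le 2k$ that contains neither $K_{k+1}$ nor $K_{m,2k-m}$ with $m$ odd is equitably $k$-colorable.
\end{conj}

\begin{conj}[\cite{KKMS}]\label{conj:alg}
An equitable $k$-coloring of a graph $G$ with $\theta(G)<2k$ can be found in polynomial time.
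\end{conj}

Cheng, Li, Sun and Wang settled the case of linearly many colors.

\begin{theorem}[\cite{CLSW}]\label{thm:main}
For every $c>0$ there is $n_0$ with the following property. If $G$ has $n\ge n_0$ vertices, $k\ge cn$ and $\theta(G)\le 2k$, then $G$ has an equitable $k$-coloring or contains $K_{k+1}$ or $K_{m,2k-m}$ for some odd $m\le k$. Moreover, whether such a graph has an equitable $k$-coloring can be decided in polynomial time.
\end{theorem}

Their proof uses the regularity lemma, the removal lemma, the theorem of Kierstead and Kostochka, and a long analysis of graphs that contain nearly complete subgraphs on about $k$ vertices. We prove Theorem~\ref{thm:main} without any of these. Since $\Delta(K_{m,2k-m})>k$ for $m<k$, the following consequence from~\cite{CLSW} is reproved as well.

\begin{corollary}
For every $c>0$, Conjecture~\ref{conj:CLW} holds for all sufficiently large graphs $G$ and all $k\ge c|V(G)|$.
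\end{corollary}

\subsection{Reformulation of Theorem~\ref{thm:main}}

Our induction keeps $k$ fixed and reduces the number of vertices, so we use the following form of the theorem.

\begin{theorem}\label{thm:char}
For every positive integer $r$ there is $k_0$ such that the following holds for all $k\ge k_0$. A graph $G$ on $n\le rk$ vertices with $\theta(G)\le2k$ has no equitable $k$-coloring if and only if
\begin{enumerate}[label={\rm(E\arabic*)}]
\item\label{E1} $G$ contains $K_{k+1}$, or
\item\label{E2} $k$ divides $n$, some component $F$ of $G$ is a copy of $K_{m,2k-m}$ with $m$ odd, and $G-V(F)$ has no independent set of size $n/k-1$.
\end{enumerate}
For fixed $r$, these conditions can be tested in polynomial time.
\end{theorem}

Theorem~\ref{thm:main} follows with $r=\lceil 1/c\rceil$ and $n_0=\lceil k_0/c\rceil$.

Condition~\ref{E2} is a variant of the exceptional structure studied by Kierstead and Kostochka~\cite{KK09,KK10}. In \cite[Theorem~1.7]{CLSW}, which is stated for the complement, $G-V(F)$ is a disjoint union of copies of $K_k$. Edges between these copies have to be allowed: for odd $k\ge3$, take $K_{k,k}$ together with two copies of $K_k$ joined by a perfect matching. This does not affect the statement of Theorem~\ref{thm:main}.

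\subsection{Sketch of the proof of Theorem~\ref{thm:char}}

A near-clique is a set of at most $k$ vertices, each with almost $k$ neighbors in the set. As in~\cite{CLSW}, the argument splits according to whether one exists.

\medskip
\textbf{Non-extremal case: $G$ has no near-clique.}
We show that a vertex of degree at most $k$ can be inserted into any family of almost $k$ disjoint independent sets after at most two swaps. If $n$ is slightly larger than a multiple of $k$, this already extends a coloring of $G-x$ to $G$. Otherwise we may assume that $k$ divides $n$, and we use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The same two swaps show that a lexicographically maximal partition into independent sets leaves only a bounded number of vertices outside sets of full size. A greedily chosen absorbing set then takes care of these vertices.

The maximal partition, the improvement that uses two sets at once, and the way we count absorbers are adapted from~\cite{CLSW}, whose almost-cover argument follows Treglown~\cite{Tre}. There the two sets are copies of one set in a blow-up of a reduced graph. Here the pigeonhole principle finds them in $G$ itself. Swapping a vertex with its only neighbor in a class is a standard move; see~\cite{KK08,KKMS}.

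\medskip
\textbf{Extremal case: $G$ has a near-clique.}
We delete the near-clique together with all vertices that have many neighbors in it. If $k+j$ vertices are deleted and $j>0$, we put back $j$ vertices, each representing a non-adjacent pair. The new graph still satisfies $\theta\le2k$, so it can be colored by induction, and Hall's theorem distributes the remaining deleted vertices. Giving non-adjacent pairs in a dense set a common color is a familiar device (see~\cite{MR}), and such pairs also appear in~\cite{CLSW}. What shortens the proof is that the reduction loses nothing in the degree condition. Near-cliques can therefore be removed one at a time, and no parity has to be repaired afterwards.

\subsection{Organization}

Section~\ref{sec:prelim} treats graphs on at most $2k$ vertices and proves the swapping lemma. In Section~\ref{sec:proof} we derive Theorem~\ref{thm:char} from its non-extremal and extremal cases, which are proved in Sections~\ref{sec:nonext} and~\ref{sec:ext}. Section~\ref{sec:concl} explains how to find the coloring.

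\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|G|$ for the number of vertices of $G$, $N(v)$ for the neighborhood of $v$, and $d(v,X)=|N(v)\cap X|$. The set $(X\setminus\{u\})\cup\{v\}$ is denoted by $X-u+v$. A hypothesis $a\ll b,c$ means that $a$ is positive and sufficiently small in terms of $b$ and $c$. Longer hierarchies are read from right to left, and their constants lie in $(0,1]$.

Throughout, $k$ is the number of colors. A vertex is \emph{high} if its degree exceeds $k$, and \emph{low} otherwise. An \emph{obstruction} is a subgraph isomorphic to $K_{k+1}$ or to $K_{m,2k-m}$ with $m\le k$ odd.

\subsection{Preliminaries}

Suppose that $\theta(G)\le 2k$. We use three observations repeatedly.
\begin{itemize}
\item Every neighbor of a high vertex is low. In particular, the high vertices form an independent set.
\item Every edge of an obstruction has degree sum $2k$ within the obstruction. Hence every obstruction in $G$ is a component of $G$.
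\item If $|G|=qk+j$ with $1\le j\le k$, let $G^+$ be the disjoint union of $G$ and $K_{k-j}$. Then $\theta(G^+)\le2k$, and $G^+$ has the same obstructions as $G$. A partition of $V(G^+)$ into independent $(q+1)$-sets restricts to an equitable $k$-coloring of $G$.
\end{itemize}

\begin{definition}
An \emph{$\eps$-near-clique} is a nonempty set $R$ of at most $k$ vertices such that $d(v,R)\ge(1-\eps)k$ for every $v\in R$.
\end{definition}

\begin{fact}\label{fact:nonedges}
Let $1/k\ll\gamma\ll\eps$. If $G$ has no $\eps$-near-clique, then every set of at least $(1-\gamma)k$ vertices contains at least $\gamma k^2$ non-adjacent pairs.
\end{fact}

\begin{proof}
Suppose that $X$ is a counterexample. We may assume that $|X|\le k$. Delete the at most $2\sqrt\gamma\,k$ vertices that have at least $\sqrt\gamma\,k$ non-neighbors in $X$. What remains induces a graph of minimum degree at least $(1-\gamma-3\sqrt\gamma)k-1\ge(1-\eps)k$, a contradiction.
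\end{proof}

\subsection{Matchings in graphs}

We need two classical results. By Hall's theorem~\cite{Hall}, a bipartite graph with two parts of size $p$ and minimum degree at least $p/2$ has a perfect matching. By Tutte's theorem~\cite{Tutte}, a graph of even order with no perfect matching has a vertex set $S$ whose deletion leaves at least $|S|+2$ odd components.

\begin{lemma}\label{lem:small}
If $|G|\le 2k$, $\theta(G)\le2k$ and $G$ has no obstruction, then $G$ has an equitable $k$-coloring.
\end{lemma}

\begin{proof}
This is trivial for $|G|\le k$. Passing to $G^+$, we may thus assume that $|G|=2k$, and we need a perfect matching in the complement $\overline G$. If there is none, take $S$ as in Tutte's theorem, and let $D_1,D_2$ be two smallest odd components of $\overline G-S$. Vertices $x_1\in D_1$ and $x_2\in D_2$ are adjacent in $G$, and $d_G(x_i)\ge 2k-|S|-|D_i|$. Therefore
\[
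2|S|+|D_1|+|D_2|\ge 2k=|G|.
\]
As $\overline G-S$ has at least $|S|$ further components, equality holds, and these are exactly $|S|$ single vertices. If $S=\emptyset$, then $D_1$ and $D_2$ are the sides of an obstruction. Otherwise $|D_1|=|D_2|=1$, so $|S|=k-1$ and $G-S$ is $K_{k+1}$. Both are contradictions.
\end{proof}

\subsection{Swaps}

Consider a family of disjoint independent sets and one further vertex $x$, which we call \emph{loose}. If $x$ has exactly one neighbor $z$ in a member $X$ of the family, we may replace $X$ by $X-z+x$ and make $z$ the loose vertex. We call this a \emph{swap}. It keeps the sets independent and does not change their sizes.

\begin{lemma}\label{lem:swap}
Let $1/k\ll\alpha\ll\eps,1/r$. Suppose that $|G|\le rk$, $\theta(G)\le2k$ and $G$ has no $\eps$-near-clique. Start with a family $\mathcal F$ of at least $(1-\alpha)k$ disjoint independent sets and a low loose vertex $x$. Then at most two swaps lead to a loose vertex that has no neighbor in some member of the current family.
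\end{lemma}

\begin{proof}
Choose $\gamma$ with $\alpha\ll\gamma\ll\eps,1/r$, and suppose that the lemma fails. Then a vertex that is loose after at most two swaps has a neighbor in every member of the current family, so its degree is at least $(1-\alpha)k$. It is either $x$ or a neighbor of the previous loose vertex, so its degree is at most $(1+\alpha)k$. Hence it has exactly one neighbor in all but at most $2\alpha k$ members.

Let $Z$ consist of the vertices $z$ that are the only neighbor of $x$ in a set $X_z\in\mathcal F$. Then $(1-3\alpha)k\le|Z|\le k$. By Fact~\ref{fact:nonedges}, there are at least $2\gamma k^2$ ordered pairs $(z,z')$ of distinct non-adjacent vertices of $Z$. Each $z\in Z$ can be made loose by one swap, so for all but at most $2\alpha k^2$ of these pairs, $z$ has exactly one neighbor $w$ in $X_{z'}$. Since $w$ determines $z'$, we obtain at least $\gamma k^2$ distinct pairs $(z,w)$.

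For such a pair we have $w\ne z'$, so $w$ is not adjacent to $x$. Swapping $x$ with $z$ and then $z$ with $w$ makes $w$ loose. Thus $w$ has a neighbor in $X_z-z+x$, and therefore has two neighbors in $X_z$, counting $z$. It also has a neighbor in every member of $\mathcal F$ other than $X_z$ and $X_{z'}$. Some vertex $w$ occurs in at least $\gamma k^2/|G|\ge\gamma k/r$ pairs, and then
\[
d(w)\ge|\mathcal F|-1+\gamma k/r>(1+\alpha)k,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:char}}\label{sec:proof}

The two cases of the sketch take the following form.

\begin{theorem}[Non-extremal case]\label{thm:nonext}
Let $r\ge3$ and $1/k\ll\eps,1/r$. If $|G|=rk$, $\theta(G)\le 2k$ and $G$ has no $\eps$-near-clique, then $V(G)$ can be partitioned into independent $r$-sets.
\end{theorem}

\begin{theorem}[Extremal case]\label{thm:ext}
Let $1/k\ll\eps\ll1/r$. Suppose that $|G|\le rk$, $\theta(G)\le2k$, and $G$ has an $\eps$-near-clique but no obstruction. Then there is a graph $G'$ with $|G'|<|G|$, $\theta(G')\le2k$ and no obstruction, such that any equitable $k$-coloring of $G'$ yields one of $G$.
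\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:char}]
Fix constants $1/k\ll\alpha\ll\eps\ll1/r$.

\medskip
\textbf{Step 1.} \emph{If $G$ has no obstruction, then it has an equitable $k$-coloring.}

We use induction on $n$. By Lemma~\ref{lem:small} and Theorem~\ref{thm:ext}, we may assume that $n>2k$ and that $G$ has no $\eps$-near-clique. Write $n=qk+j$ with $2\le q<r$ and $1\le j\le k$.

Suppose that $j\le\alpha k$, and let $x$ be a low vertex. By induction, $G-x$ has an equitable $k$-coloring. It has $k-j+1\ge(1-\alpha)k$ classes of size $q$, and its other classes have size $q+1$. Apply Lemma~\ref{lem:swap} to $x$ and the classes of size $q$. Adding the last loose vertex to a class of size $q$ in which it has no neighbor gives an equitable $k$-coloring of $G$.

Suppose that $j>\alpha k$. The vertices of $G^+$ outside $G$ have degree less than $(1-\alpha)k$, so $G^+$ has no $\alpha$-near-clique. Now apply Theorem~\ref{thm:nonext} to $G^+$, with $q+1$ and $\alpha$ in place of $r$ and $\eps$.

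\medskip
\textbf{Step 2.} \emph{If neither \ref{E1} nor \ref{E2} holds, then $G$ has an equitable $k$-coloring.}

As in~\cite{KK09,KK10}, we combine slightly unbalanced colorings of different components. Every obstruction is now a component $K_{m,2k-m}$ with $m$ odd, and has a $k$-coloring with class sizes $1,3,2,\dots,2$. Two obstructions together thus have a $k$-coloring with all classes of size $4$. If the number of obstructions is even, we are done by Step~1.

Otherwise, let $F$ be an obstruction. By the even case, $G_1=G-V(F)$ has an equitable $k$-coloring. If two of its classes differ in size, merge the larger with the class of size $1$ in $F$, the smaller with the class of size $3$, and the others with the classes of size $2$. The result is equitable.

We may therefore assume that all classes of $G_1$ have size $q=n/k-2$. If some vertex has no neighbor in a class other than its own, moving it there gives class sizes $q+1,q-1,q,\dots,q$, and the same merging succeeds. So suppose that
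\begin{equation}\label{eq:frozen}
\text{in every equitable $k$-coloring of $G_1$, every vertex has a neighbor in every other class.}
\end{equation}
Then all degrees in $G_1$ are at least $k-1$, and hence at most $k+1$. A class sends at least $q$ edges to each other class and at most $q(k+1)$ edges in total. By~\eqref{eq:frozen}, it is thus joined by exactly a perfect matching to all but at most $2q$ of the other classes.

Since \ref{E2} fails, $G_1$ has an independent set $I$ of size $q+1$. As $k>(q+1)(2q+1)$, some class $Y$ disjoint from $I$ is joined by exactly a perfect matching to every class that meets $I$. Two vertices $u,u'\in I$ have the same neighbor $v\in Y$, and they must lie in different classes. Exchanging the colors of $u$ and $v$ gives an equitable coloring in which $u'$ has no neighbor in $Y-v+u$. This contradicts~\eqref{eq:frozen}.

\medskip
\textbf{Step 3.} \emph{The converse and the test.}

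Clearly \ref{E1} rules out any $k$-coloring. Under \ref{E2}, each class of an equitable $k$-coloring has at least two vertices in $F$, and hence exactly two. These lie on the same side of $F$, which is impossible because the sides are odd. To test \ref{E1} and \ref{E2}, it suffices to inspect the components of $G$ and the sets of fewer than $r$ vertices.
\end{proof}

\section{Non-extremal case}\label{sec:nonext}

In this section $G$ is as in Theorem~\ref{thm:nonext}: it has $n=rk$ vertices with $r\ge3$, it satisfies $\theta(G)\le2k$, and it has no $\eps$-near-clique.

\begin{lemma}[Almost cover]\label{lem:cover}
Let $1/k\ll1/C\ll\eps,1/r$. For every set $M$ of at most $\sqrt k$ vertices, all but at most $C$ vertices of $G-M$ can be covered by disjoint independent $r$-sets of $G-M$.
\end{lemma}

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
Let $C$ be a positive integer and $1/k\ll1/C,\eps,1/r$. There is a set $M$ of at most $\sqrt k$ vertices with $r\mid |M|$ and the following property. If $L\subseteq V(G)\setminus M$, $|L|\le C$ and $r\mid|L|$, then $M\cup L$ can be partitioned into independent $r$-sets.
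\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:nonext}]
Fix an integer $C$ large enough for Lemma~\ref{lem:cover}, and take $M$ from Lemma~\ref{lem:absorb}. By Lemma~\ref{lem:cover}, we can cover $G-M$ by disjoint independent $r$-sets apart from a set $L$ with $|L|\le C$. Then $r\mid|L|$, so $M\cup L$ can be partitioned as well.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}

Take $\alpha$ as in Lemma~\ref{lem:swap} and put $\ell=\lceil 2^{r+1}r^2/\alpha\rceil$. Partition $V(G)\setminus M$ into nonempty independent sets of size at most $r$, called \emph{pieces}. Choose the partition so that $(p_r,p_{r-1},\dots,p_1)$ is lexicographically maximal, where $p_t$ is the number of pieces of size $t$. We show that $p_t<\ell+r$ for all $t<r$. This proves the lemma for any $C\ge r^2(\ell+r)$.

Suppose that $p_t\ge\ell+r$ for some $t<r$. Fewer than $r$ pieces of size $t$ contain a high vertex, since any $r$ high vertices from these pieces would form a new piece of size $r$. So we can choose a family $\mathcal T$ of $\ell$ pieces of size $t$ that consist of low vertices.

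For $T\in\mathcal T$ and a piece $Y\ne T$, let $Y_T$ be the set of vertices of $Y$ with no neighbor in $T$. If $|Y|\le t$, then $Y_T=\emptyset$, since moving a vertex of $Y_T$ to $T$ would improve the partition. Call $Y$ \emph{rich for $T$} if $|Y_T|>r-t$.

\begin{claim}\label{cl:rich}
Every piece is rich for at most $2^r$ members of $\mathcal T$.
\end{claim}

\begin{proof}
Otherwise some piece $Y$ is rich for distinct $T,T'\in\mathcal T$ with $Y_T=Y_{T'}$. Move $r-t$ vertices of this set to $T$ and one more to $T'$. If $|Y|<r$, then $p_r$ increases. If $|Y|=r$, then $T$ replaces $Y$ as a piece of size $r$, and $T'$ is an additional piece of size $t+1$. Either way the partition improves.
\end{proof}

There are at most $n$ pieces. By Claim~\ref{cl:rich}, we can fix $T\in\mathcal T$ for which at most $2^rn/\ell$ pieces are rich. These contain at most $r2^rn/\ell\le\alpha k/2$ vertices. As the vertices of $T$ are low, at least
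\[
n-t(k+1)-|M|-\alpha k/2\ge(r-t)(1-\alpha)k
\]
vertices lie in the sets $Y_T$ with $Y$ not rich for $T$. Each of these sets has at most $r-t$ vertices. Hence the family $\mathcal F$ of pieces $Y$ with $Y_T\ne\emptyset$ has at least $(1-\alpha)k$ members. Mark one vertex of $Y_T$ in each $Y\in\mathcal F$.

Take $T'\in\mathcal T\setminus\{T\}$, and note that $T'\notin\mathcal F$. Remove a vertex $x$ from $T'$ and perform the swaps that Lemma~\ref{lem:swap} gives for $\mathcal F$ and $x$, stopping if a marked vertex becomes loose. If none does, then the last loose vertex has no neighbor in some member of the family, and we put it in place of the marked vertex of that member. In both cases we have released a marked vertex without changing the size of any member of $\mathcal F$. Adding this vertex to $T$ increases $p_{t+1}$ and leaves $p_{t+2},\dots,p_r$ unchanged, a contradiction.\qed

\subsection{Proof of Lemma~\ref{lem:absorb}}

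Choose constants $1/k\ll\delta\ll\gamma\ll\eps,1/r$. A \emph{request} is a pair $(v,S)$, where $v$ is a vertex and $S$ is a set of at least $k/3$ vertices, such that $v$ is low or $S\subseteq N(v)$. An independent $r$-set $Y$ \emph{serves} $(v,S)$ if $v\notin Y$ and $Y-u+v$ is independent for some $u\in Y\cap S$. Replacing $Y$ by $Y-u+v$ then \emph{trades} the uncovered vertex $v$ for the vertex $u\in S$.

\begin{claim}\label{cl:serve}
Every request $(v,S)$ is served by at least $\delta n^r$ sets.
\end{claim}

\begin{proof}
If $S$ contains at least $k/6$ high vertices not adjacent to $v$, then any $r$ of them serve the request. Otherwise, at least $k/7$ vertices $u\in S\setminus\{v\}$ satisfy $d(u)+d(v)\le2k$, either because $uv$ is an edge or because both are low. Fix such a $u$, and let $X$ be the set of vertices outside $\{u,v\}$ that are adjacent to neither. Then $|X|\ge(r-2)k-2$, and every independent $(r-1)$-set in $X$ serves the request when $u$ is added. Each serving set arises from at most $r$ choices of $u$. So it suffices to find $\Omega(n^{r-1})$ independent $(r-1)$-sets in $X$, with an implied constant depending only on $\gamma$ and $r$.

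This is clear if $X$ has at least $\gamma k/2$ high vertices. If not, discard the high vertices and choose $r-3$ vertices in turn, each time discarding the chosen vertex and its neighbors. At every stage, at least
\[
(r-2)k-2-\gamma k/2-(r-3)(k+1)\ge(1-\gamma)k
\]
vertices remain. By Fact~\ref{fact:nonedges}, we can finish with a non-adjacent pair in at least $\gamma k^2$ ways.
\end{proof}

Let $H$ be the set of high vertices. For a set $W$ of fewer than $r$ low vertices, let $S_W$ be the set of low vertices outside $W$ with no neighbor in $W$. We make a list of at most $n^{r+1}$ requests.
\begin{itemize}
\item If $|H|\ge k/2$, list $(v,H)$ for every low $v$.
\item If $|H|<k/2$, list $(v,N(v))$ for every high $v$, and $(v,S_W)$ for every low $v$ and every $W$. These are requests because $|S_W|\ge n-(r-1)(k+1)-k/2\ge k/3$.
\end{itemize}

We now choose disjoint independent $r$-sets in $2C$ rounds. A round lasts until every listed request is served by a set chosen in that round. While at most $\sqrt k$ vertices have been used, at most $\sqrt k\,n^{r-1}\le\delta n^r/2$ sets of size $r$ contain a used vertex. By Claim~\ref{cl:serve} and averaging, we can then choose an available set that serves at least a $\delta/2$ fraction of the requests still waiting in the current round. Each round therefore ends after $O(r\delta^{-1}\log n)$ steps, and the bound of $\sqrt k$ vertices is never exceeded. Let $M$ be the union of the chosen sets.

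Let $L$ be as in the lemma, and regard its vertices as uncovered. Every listed request is served by $2C$ of the chosen sets. So we can make any $2C$ successive trades for listed requests, each time using a set that has not been changed before.

If $|H|\ge k/2$, trade every low vertex of $L$ for a high vertex. The uncovered vertices now form an independent set, which we split into $r$-sets.

If $|H|<k/2$, first trade every high vertex of $L$ for one of its neighbors, which is low. Then split the uncovered vertices into groups of size $r$. For each group $\{v_1,\dots,v_r\}$ and $i=1,\dots,r$ in turn, trade $v_i$ for a vertex $u_i\in S_{\{u_1,\dots,u_{i-1}\}}$. The set $\{u_1,\dots,u_r\}$ is independent.

In both cases at most $2C$ trades partition $M\cup L$ into independent $r$-sets.\qed

\section{Extremal case}\label{sec:ext}

\begin{proof}[\bf Proof of Theorem~\ref{thm:ext}]
Put $\eta=1/(4r)$ and choose $\mu$ with $\eps\ll\mu\ll\eta$. Let $R$ be an $\eps$-near-clique, so that $(1-\eps)k\le|R|\le k$. Since $\theta(G)\le 2k$, every vertex with a neighbor in $R$ has degree at most $(1+\eps)k$. In particular, every vertex of $R$ has at most $2\eps k$ neighbors outside $R$. Define
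\[
A=\{v\in V(G):d(v,R)\ge\eta k\}.
\]
Then $R\subseteq A$ and $|A\setminus R|\le 2\eps k/\eta\le\mu k$. Writing $d^*(v)$ for the number of neighbors of $v$ outside $A$, we have
\begin{equation}\label{eq:out}
d^*(v)\le d(v)-d(v,R)\le(1+\eps-\eta)k\qquad\text{for all }v\in A.
\end{equation}

\medskip
\textbf{Choosing pairs.}
Let $j=\max\{0,|A|-k\}\le\mu k$. By Lemma~\ref{lem:small} applied to $G[A]$, there are $j$ disjoint non-adjacent pairs in $A$. Choose them to cover as many vertices of $R$ as possible. Then each pair can be labeled $\{u,v\}$ so that
\begin{equation}\label{eq:pair}
d(v,R)\ge(1-3\mu)k,\qquad\text{and hence}\qquad d^*(v)\le4\mu k.
\end{equation}
Indeed, if the pair meets $R$, take $v\in R$. If it does not, then $v$ is adjacent to every unpaired vertex of $R$, since a non-neighbor could replace $u$. Thus $d(v,R)\ge|R|-2j\ge(1-3\mu)k$.

\medskip
\textbf{The graph $G'$.}
Start with $G-A$. For each pair $\{u,v\}$, add a new vertex $z$ and join it to all neighbors of $u$ or $v$ outside $A$. Make the $j$ new vertices a clique. Then $|G'|=|G|-|A|+j<|G|$, and no old vertex has larger degree than in $G$. By~\eqref{eq:out} and~\eqref{eq:pair},
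\[
d_{G'}(z)\le d^*(u)+d^*(v)+j\le d(u)-\eta k+5\mu k<(1-3\mu)k.
\]
So $d_{G'}(z)$ is smaller than each of $d(u)$, $d(v)$ and $k$. It follows that every edge of $G'$ at a new vertex has degree sum less than $2k$. Hence $\theta(G')\le2k$, and an obstruction in $G'$ cannot contain a new vertex. As $G-A$ has no obstruction, neither does $G'$.

\medskip
\textbf{Extending a coloring.}
Take an equitable $k$-coloring of $G'$. Its classes have at most $r$ vertices, and the new vertices lie in distinct classes. Replace each new vertex by its pair. The classes remain independent, and $j$ of them grow by one vertex.

Let $A_0$ be the set of unpaired vertices of $A$. If $j>0$, let $\mathcal C$ consist of the $k-j$ classes that did not grow. If $j=0$, let $\mathcal C$ consist of $|A|$ smallest classes. In both cases $|\mathcal C|=|A_0|\ge(1-\mu)k$, and adding one vertex of $A_0$ to each class of $\mathcal C$ gives an equitable partition of $V(G)$. It remains to do this without creating an edge inside a class.

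By~\eqref{eq:out}, each vertex of $A_0$ has no neighbor in at least $(\eta-\mu-\eps)k\ge\mu k$ classes of $\mathcal C$. We can therefore place the at most $\mu k$ vertices of $A_0\setminus R$ greedily in distinct classes. This leaves $p\ge(1-2\mu)k$ vertices of $R$ and $p$ classes. Each of these vertices has a neighbor in at most $2\eps k\le p/2$ of the classes. Each of the classes lies outside $A$, so it has at most $r\eta k=k/4\le p/2$ neighbors in $R$. Hall's theorem now matches the vertices to classes in which they have no neighbor.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Algorithmic aspects of the proof}

For fixed $r$, the proof also finds an equitable $k$-coloring in polynomial time whenever one exists. The induction in Step~1 makes at most one recursive call. Lemma~\ref{lem:small} and the last step of Theorem~\ref{thm:ext} are matching problems~\cite{Edm}, and the pairs in Theorem~\ref{thm:ext} need only be improved until~\eqref{eq:pair} holds. The swaps in Lemma~\ref{lem:swap}, the sets in Lemma~\ref{lem:absorb} and the set $I$ in Step~2 are found by exhaustive search. The proof of Lemma~\ref{lem:cover} exhibits an improvement whenever some $p_t$ with $t<r$ is at least $\ell+r$, and there can be at most $(n+1)^r$ improvements.

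It remains to detect near-cliques. For each vertex $v$ of degree at most $(1+\eps)k$, start with $N(v)$ and repeatedly delete a vertex that has fewer than $(1-2\eps)k$ neighbors in the remaining set. If $v$ lies in an $\eps$-near-clique $R$, then $d(v)\le(1+\eps)k$ and no vertex of $R\cap N(v)$ is ever deleted. So if the process always ends with the empty set, $G$ has no $\eps$-near-clique. Otherwise the remaining set, cut down to $k$ vertices if necessary, is a $3\eps$-near-clique, and Theorem~\ref{thm:ext} applies with $3\eps$ in place of $\eps$.

A graph with $\theta(G)<2k$ has no obstruction. We thus also recover Conjecture~\ref{conj:alg} for $k\ge cn$ and large $n$, as stated in~\cite{CLSW}.

\subsection{Further research}

The constants $\eps,\mu,\gamma,\alpha$ above can all be taken polynomial in $1/r$, so Lemma~\ref{lem:swap} and Theorem~\ref{thm:ext} only need $k$ to exceed a fixed power of $r$. The exponential losses occur in Claims~\ref{cl:rich} and~\ref{cl:serve}. A proof of Theorem~\ref{thm:nonext} with polynomial bounds would therefore give Conjecture~\ref{conj:KK} for all large $n$ and $k\ge n^{1-\beta}$, for some absolute constant $\beta>0$. It would be interesting to know whether the cut method of~\cite{DeB} can supply such a proof.

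\end{document}
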